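\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\De}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\hp}{\mathsf{p}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The optimal rate of convergence to the Brenier map]{The optimal dimension-free rate of convergence\\ of the Schr\"odinger map to the Brenier map}
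\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger problem, Brenier map, entropic optimal transport, rate of convergence, quantitative stability, curvature lower bounds}

\begin{document}

\begin{abstract}
On a weighted manifold with Ricci curvature bounded below, we prove an explicit rate for the small-time convergence of the Schr\"odinger map to the Brenier map. The marginals need only have finite entropy and second moment, and the source finite Fisher information. The rate is $T^{1/4}$ in $L^2$ when the Brenier map moves points by a bounded distance, and it is polynomial as soon as the displacement has a moment of order larger than two. No regularity of the Brenier map is assumed, and the constants do not depend on the dimension. The same inequality gives dimension-free $\frac14$-H\"older stability of the Brenier map with respect to the target. We then show that neither exponent can be improved, even for a fixed pair of compactly supported marginals in a Euclidean space of large dimension, with a source density of any prescribed finite smoothness.
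\end{abstract}

\maketitle

\section{Introduction}

Given two probability measures $\mu,\nu$ and a time horizon $T>0$, the Schr\"odinger problem (SP) asks for the coupling of $\mu$ and $\nu$ that is closest in relative entropy to the joint law of a reversible diffusion at times $0$ and $T$. As $T\downarrow0$ it turns into the quadratic optimal transport problem \cite{Mik,Leo}. In $\R^d$ it is equivalent to entropic optimal transport (EOT), the form in which optimal transport is most often computed. The object one usually wants to recover in the limit is the Brenier map. Its natural approximation is the Schr\"odinger map, which is built from the gradient of the Schr\"odinger potential.

Chiarini, Conforti, Greco and Tamanini \cite{CCGT} proved that this approximation converges in $L^2(\mu)$. Their main hypotheses are a lower curvature bound, finite entropy of the marginals and finite Fisher information of $\mu$, so the Brenier map may well be discontinuous. Their proof is by compactness and gives no rate. They also obtained stability estimates for the Schr\"odinger plans, but these do not control the maps as $T\downarrow0$. The rates found since then need a regular Brenier map or a special geometry, or have constants that grow with the dimension. Here we determine what holds at the level of generality of \cite{CCGT}. There are two main results.

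\begin{itemize}
\item Theorem \ref{thm:rate} is an explicit inequality, independent of the dimension, for the distance between the Schr\"odinger map to one target and the Brenier map to another. For bounded displacements it gives the rate $T^{1/4}$ and $\frac14$-H\"older stability in the Wasserstein distance.
\item Theorem \ref{thm:sharp} shows that no exponent larger than $\frac14$ is valid in all dimensions, for either statement, even if the constants may depend arbitrarily on the dimension and on the marginals. In particular the rate $T^{1/2}$, familiar from semi-discrete problems, fails in general.
\end{itemize}

The upper bound rests on a property of Wasserstein geodesics, Proposition \ref{prop:dom}: after a mass of order $t$ has been discarded, the geodesic from $\mu$ to $\nu$ stays \emph{below} $\mu$ up to time $t$. A potential can therefore be differentiated along the geodesic for a positive time, although its gradient is controlled only in $L^2(\mu)$. Together with the corrector estimate of \cite{CCGT}, this forces near equality in a Cauchy--Schwarz inequality. The argument can be read as a quantitative form of the metric Brenier theorem of Ambrosio, Gigli and Savar\'e \cite[Theorem 10.3]{AGS}.

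\subsection*{Outline}
The rest of the introduction fixes the setting, states the results and compares them with earlier work. Section \ref{sec:prel} contains the estimates on the cost and on the corrector. Section \ref{sec:rate} proves the upper bound and applies it to EOT and to Sinkhorn's algorithm. Section \ref{sec:sharp} constructs the counterexample, with the help of a decoupling lemma proved in Appendix \ref{app}.

\subsection*{Setting and notation}
Let $M$ be a smooth, connected, complete Riemannian manifold without boundary, with distance $\sfd$, and let $\frm=e^{-U}\mathrm{vol}$ with $U$ smooth. We assume that, for some $\kappa\in\R$,
\begin{equation}\label{CD}\tag{CD}
\mathrm{Ric}+\mathrm{Hess}\,U\geq\kappa\qquad\text{and}\qquad\frm(M)=1 .
\end{equation}
Infinite reference measures are treated in Remark \ref{rem:infinite}. We write $\kappa^-=\max\{-\kappa,0\}$. Let $P_t$ be the semigroup generated by $\Delta-\nabla U\cdot\nabla$, let $\hp_t$ be its kernel with respect to $\frm$, and put $\rmR_{0,T}=\hp_T\,\frm\otimes\frm$. The relative entropy is $\cH(\cdot|\cdot)$, and $\cH(\mu)$ stands for $\cH(\mu|\frm)\geq0$. The quadratic Wasserstein distance on $\cP_2(M)$ is $\cW_2$. The marginals $\mu=\rho\,\frm$ and $\nu=\sigma\,\frm$ satisfy
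\begin{equation}\label{H}\tag{H}
\mu,\nu\in\cP_2(M),\qquad \cH(\mu)+\cH(\nu)<\infty,\qquad \cI(\mu)\coloneqq4\int|\nabla\sqrt\rho|^2\,\De\frm<\infty ,
\end{equation}
where the last condition means that $\sqrt\rho\in W^{1,2}(\frm)$. The source $\mu$ is fixed throughout.

The Schr\"odinger cost $\cC_T(\mu,\nu)$ is the minimum of $\cH(\pi|\rmR_{0,T})$ over all couplings $\pi$ of $\mu$ and $\nu$. By \cite[Proposition 2.2]{CCGT} the minimizer is unique and equals $(f\otimes g)\rmR_{0,T}$, where
\[
\rho=f\,P_Tg,\qquad\sigma=g\,P_Tf,\qquad \varphi^T\coloneqq\log f\in L^1(\mu),\qquad\log g\in L^1(\nu).
\]
The initial drift, or \emph{corrector}, of the Schr\"odinger bridge rescaled to unit time is
\[
v^T_\nu\coloneqq 2T\,\nabla\log P_Tg .
\]
Since $g$ may be unbounded, this gradient is understood as the limit of the gradients obtained by truncating $g$; see Proposition \ref{prop:corr}. The Schr\"odinger map is the exponential of the vector field $-2T\nabla\varphi^T=v^T_\nu-2T\nabla\log\rho$.

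The Brenier map from $\mu$ to $\nu$ is $\tau(x)=\exp_x(v^0_\nu(x))$. Here $v_\nu^0=-2\nabla\varphi^0$ for a Kantorovich potential $\varphi^0$ of the cost $\sfd^2/4$, and for $\mu$-a.e.\ $x$ this vector is the initial velocity of the only minimizing geodesic from $x$ to $\tau(x)$; see \cite{FG} and \cite[Chapter 10]{Vil}. As in \cite{CCGT}, we compare maps through their vector fields. Since
\begin{equation}\label{eq:phi}
\norm{T\nabla\varphi^T-\nabla\varphi^0+\tfrac12(v^T_\nu-v^0_\nu)}_{L^2(\mu)}=T\sqrt{\cI(\mu)},
\end{equation}
it is enough to study $v^T_\nu-v^0_\nu$.

\subsection{Rate of convergence and stability}

The tails of the displacement $|v^0_\nu(x)|=\sfd(x,\tau(x))$ enter through the function
\[
\omega(s)\coloneqq\sup\Big\{\int Z\,|v^0_\nu|^2\,\De\mu\ :\ 0\leq Z\leq1,\ \int Z\,\De\mu\leq s\Big\},
\]
which always tends to $0$ as $s\downarrow0$.

\begin{theorem}\label{thm:rate}
Assume \eqref{CD} and \eqref{H}. Let $\bar\nu\in\cP_2(M)$ and let $T\geq0$ satisfy $\kappa^-T\leq\frac12$. If $T>0$, assume that $\cH(\bar\nu)<\infty$. Put $W=\cW_2(\mu,\nu)$ and
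\begin{align*}
\Theta&=1+\cH(\nu)+2W\sqrt{\cI(\mu)}+\tfrac12\kappa^-W^2,\\
\delta&=\cW_2(\nu,\bar\nu)\big(2W+\cW_2(\nu,\bar\nu)\big)+T\big(\cH(\mu)+\cH(\bar\nu)+\kappa^-W^2\big),
\end{align*}
where the last term is zero if $T=0$. Then
\begin{equation}\label{eq:main}
\norm{v^T_{\bar\nu}-v^0_\nu}^2_{L^2(\mu)}\leq 8\,\omega(\Theta t)+\frac{24\,\delta}{t}\qquad\text{for every }t\in(0,1).
\end{equation}
In particular, if $\sfd(x,\tau(x))\leq D$ for $\mu$-a.e.\ $x$, then
\begin{equation}\label{eq:bounded}
\norm{v^T_{\bar\nu}-v^0_\nu}^2_{L^2(\mu)}\leq 28\,D\sqrt{\Theta\,\delta}+48\,\delta .
\end{equation}
\end{theorem}

The choice $\bar\nu=\nu$ gives a rate of convergence, and the choice $T=0$ gives a stability estimate for Brenier maps. The general case covers the situation met in practice, where SP is solved with an approximate target.

\begin{corollary}\label{cor:rates}
In the setting of Theorem \ref{thm:rate}, suppose that $\epsilon\coloneqq T+\cW_2(\nu,\bar\nu)$ lies in $(0,\frac12]$. Then
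\[
\norm{v^T_{\bar\nu}-v^0_\nu}_{L^2(\mu)}\leq C\cdot
\begin{cases}
\epsilon^{1/4}&\text{if }v^0_\nu\in L^\infty(\mu),\\[2pt]
\epsilon^{\frac{p-2}{4p-4}}&\text{if }v^0_\nu\in L^p(\mu),\ 2<p<\infty,\\[2pt]
\big(\epsilon\log\frac1\epsilon\big)^{1/4}&\text{if }\kappa>0\text{ and }\rho,\sigma\in L^2(\frm).
\end{cases}
\]
The constant $C$ depends only on $\kappa$, on $p$, and on upper bounds for $\cI(\mu)$, $\cH(\mu)$, $\cH(\nu)$, the norms named in the hypothesis and, if $T>0$, $\cH(\bar\nu)$.
\end{corollary}

The first case includes all compactly supported marginals, and the second all marginals with finite moments of order $p$.

\subsubsection*{Literature review}
Convergence of the potentials is due to Nutz and Wiesel \cite{NW}, and convergence of their gradients to \cite{CCGT}. In $\R^d$, rates and expansions for a Lipschitz or smoother Brenier map are given in \cite{PN,CPT,MS,LR,MP}, and regularity estimates uniform in the noise in \cite{GK}. For a target with finitely many atoms the rate is $T^{1/2}$, with a constant that depends on the atoms \cite{PDN}.

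Stability of Brenier maps without regularity assumptions goes back to Berman \cite{Ber} and was developed by Delalande and M\'erigot \cite{DM}. It was extended to manifolds in \cite{KLM} and to finite-dimensional metric measure spaces in \cite{HZ}, for sources bounded above and below on suitable domains. In $\R^d$, the exponent $\frac13$ in $\cW_2$ is optimal for the uniform measure on a convex body \cite{OAI}, and it also holds for log-concave sources \cite{WW2}.

The results closest to ours are those of M\'erigot \cite{Mer}, Ford \cite{Ford}, and Wang and Wang \cite{WW1}. They obtain the stability exponent $\frac14$ in $\R^d$ for bounded source densities and bounded supports, among other cases, and study its optimality. The coercivity inequalities in \cite{Mer,Ford} can also be combined with the cost bounds of \cite{CPT} to give a rate for EOT in that setting. We therefore claim no novelty for the upper bound in that special case. Those proofs use the fine regularity of convex functions on $\R^d$, and their constants depend on $d$. Theorem \ref{thm:rate} needs no convex structure, no bound on the densities, and no geometric information beyond \eqref{CD}. To our knowledge it is the first rate of convergence under the hypotheses of \cite{CCGT}, and the first stability estimate with dimension-free constants that allows both Brenier maps to be discontinuous.

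For fixed $T$, Lipschitz stability of entropic maps and quadratic bounds on the relative entropy of the plans are proved in \cite{DNP,CCGT2}, with constants that in general blow up as $T\downarrow0$. These results complement ours, which bounds $\norm{v^T_{\bar\nu}-v^T_\nu}_{L^2(\mu)}$ with a constant that stays bounded, at the price of an additive error of order $T^{1/4}$.

\subsection{Optimality of the exponent}

The standard Gaussian measure on $\R^d$ satisfies \eqref{CD} with $\kappa=1$, and the corresponding SP is quadratic EOT (see Section \ref{sec:EOT}). The exponent $\frac14$ is already optimal there.

\begin{theorem}\label{thm:sharp}
Let $\beta>\frac14$ and $k\geq1$. There are $d\geq1$ and compactly supported probability measures $\mu,\nu$ on $\R^d$, which satisfy \eqref{H} for the standard Gaussian reference measure, such that $\mu$ has a density of class $C^k(\R^d)$ and the following hold.
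\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{T\downarrow0}\,T^{-\beta}\,\norm{T\nabla\varphi^T-\nabla\varphi^0}_{L^2(\mu)}=\infty$.
\item[(ii)] There are probability measures $\bar\nu_m\to\nu$, supported in a fixed ball, such that
\[
\cW_2(\nu,\bar\nu_m)^{-\beta}\,\norm{v^0_{\bar\nu_m}-v^0_\nu}_{L^2(\mu)}\to\infty .
\]
\end{enumerate}
\end{theorem}

The mechanism is as follows. Suppose that the optimal plan contains a cycle of $N$ links, each of mass about $1/N$, and that every link splits its mass unevenly between two targets. Entropy favours even splits, so every link pushes mass around the cycle with a force of order $T$. These forces add up and produce a circulation of size $\min\{NT,1/N\}$, which is $\sqrt T$ for $N=T^{-1/2}$. If the cycle passes through a jump of the Brenier map, the jump is displaced by $\sqrt T$, and the $L^2$ error is $T^{1/4}$. A large dimension leaves room for so long a cycle inside a smooth source.

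\begin{remark}
We do not determine the best exponent in a fixed dimension, nor the best exponent when $\nu$ also has finite Fisher information.
\end{remark}

\section{Preliminaries}\label{sec:prel}

We first recall the consequences of \eqref{CD} that we need. We then estimate the cost and the corrector. Estimates of this kind are known: see \cite{EMR,MTV} for the cost and \cite{CCGT} for the corrector. We give short proofs because we need them under \eqref{H} alone.

\subsection{Setting}
Let $s>0$ and let $k\geq0$ be bounded and measurable. The reverse logarithmic Sobolev inequality \cite[Theorem 5.5.2]{BGL} states that
\begin{equation}\label{eq:rlsi}
|\nabla P_sk|^2\leq\frac{e^{\kappa^-s}}{s}\,P_sk\,\big[P_s(k\log k)-P_sk\log P_sk\big].
\end{equation}
If moreover $\inf k>0$, Wang's logarithmic Harnack inequality \cite{Wang} states that
\begin{equation}\label{eq:harnack}
P_s(\log k)(y)\leq\log P_sk(x)+\frac{e^{\kappa^-s}}{4s}\,\sfd^2(x,y)\qquad\text{for all }x,y\in M.
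\end{equation}
In both inequalities we have bounded the sharp factor $2\kappa/(e^{2\kappa s}-1)$ by $e^{\kappa^-s}/s$.

From now on we write $v=v^0_\nu$ and $\gamma_s(x)=\exp_x(s\,v(x))$, so that $\gamma_1=\tau$. The measures $(\gamma_s)_\#\mu$ have densities $\rho_s$ with respect to $\frm$, which we take jointly measurable. For every $s\in(0,1)$ and $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:jac}
\log\rho_s(\gamma_s(x))\leq(1-s)\log\rho(x)+s\log\sigma(\tau(x))-\frac\kappa2\,s(1-s)\,|v(x)|^2 .
\end{equation}
This is the Jacobian inequality of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}; see also \cite[Chapters 14 and 17]{Vil}. It passes from compactly supported to general marginals by restricting the optimal plan to compact sets, because each $\gamma_s$ is injective on a set of full $\mu$-measure.

For the rest of this section, fix $T>0$ and $\bar\nu=\bar\sigma\frm\in\cP_2(M)$ with finite entropy. Let $(f\otimes g)\rmR_{0,T}$ be the Schr\"odinger plan of $(\mu,\bar\nu)$. For integers $j\geq1$ put
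\[
\lambda=e^{\kappa^-T},\qquad g_j=(g\wedge j)\vee j^{-1},\qquad F_j=2T\log P_Tg_j .
\]
Each $F_j$ is smooth and bounded, and it is Lipschitz by \eqref{eq:rlsi}. We also put
\[
J\coloneqq 2T\big(\cC_T(\mu,\bar\nu)-\cH(\mu)\big)=2T\int\log g\,\De\bar\nu-2T\int\log P_Tg\,\De\mu .
\]
We have $|\log g_j|\leq|\log g|\in L^1(\bar\nu)$ and $\log P_Tg_j\leq\log(1+P_Tg)\in L^1(\mu)$. Hence dominated convergence and Fatou's lemma give
\begin{equation}\label{eq:trunc}
\liminf_{j\to\infty}\Big(2T\int\log g_j\,\De\bar\nu-\int F_j\,\De\mu\Big)\geq J .
\end{equation}

\subsection{Cost estimates}

\begin{lemma}\label{lem:cost}
For every $\mu'\in\cP_2(M)$,
\begin{equation}\label{eq:subgrad}
\liminf_{j\to\infty}\int F_j\,\De(\mu'-\mu)\geq J-\frac\lambda2\,\cW_2^2(\mu',\bar\nu)-2T\cH(\bar\nu).
\end{equation}
Moreover,
\begin{equation}\label{eq:J}
\frac12\,\cW_2^2(\mu,\bar\nu)-T\cH(\mu)\leq J\leq\frac\lambda2\,\cW_2^2(\mu,\bar\nu)+2T\cH(\bar\nu).
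\end{equation}
\end{lemma}

\begin{proof}
Let $s=T/2$ and $h=P_sg_j$, and let $\zeta$ be a $\cW_2$-midpoint of $\mu'$ and $\bar\nu$. Integrate \eqref{eq:harnack} with $k=h$ against an optimal coupling of $(\mu',\zeta)$, and with $k=1/h$ against an optimal coupling of $(\bar\nu,\zeta)$. The two left-hand sides are $\pm\int P_s(\log h)\,\De\zeta$, so the sum of the two inequalities is
\[
0\leq\int\log P_Tg_j\,\De\mu'+\int\log P_s(1/h)\,\De\bar\nu+\frac{\lambda}{4T}\,\cW_2^2(\mu',\bar\nu).
\]
By the variational formula for the entropy and the symmetry of $P_s$,
\[
\int\log\big(g_j\,P_s(1/h)\big)\,\De\bar\nu\leq\cH(\bar\nu)+\log\int g_j\,P_s(1/h)\,\De\frm=\cH(\bar\nu).
\]
Therefore $\int F_j\,\De\mu'\geq2T\int\log g_j\,\De\bar\nu-\frac\lambda2\cW_2^2(\mu',\bar\nu)-2T\cH(\bar\nu)$, and \eqref{eq:subgrad} follows from \eqref{eq:trunc}. The choice $\mu'=\mu$ gives the upper bound in \eqref{eq:J}.

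For the lower bound, let $q$ be bounded and Lipschitz, and let $Q_r(y)=\inf_x\{q(x)+\sfd^2(x,y)/(2r)\}$. This function is bounded and Lipschitz in $(r,y)$, and $\partial_rQ_r+\frac12|\nabla Q_r|^2=0$ almost everywhere. Put
\[
k_0=\sqrt\rho\,e^{-q/2T},\qquad k_1=\sqrt{\bar\sigma}\,e^{Q_1/2T},\qquad u_r=P_rk_0,\qquad w_r=Q_{r/T}/T .
\]
We use the integrated maximum principle \cite[Chapter 12]{Gri}, that is, the computation
\[
\frac{\De}{\De r}\int u_r^2\,e^{w_r}\,\De\frm=-2\int\big|\nabla u_r+\tfrac12u_r\nabla w_r\big|^2e^{w_r}\,\De\frm\leq0 .
\]
It gives $\int(P_Tk_0)^2e^{Q_1/T}\,\De\frm\leq1$, and so $\int k_0\otimes k_1\,\De\rmR_{0,T}\leq1$ by the Cauchy--Schwarz inequality. The variational formula for the entropy now yields
\[
\cC_T(\mu,\bar\nu)\geq\int\log k_0\,\De\mu+\int\log k_1\,\De\bar\nu=\frac{\cH(\mu)+\cH(\bar\nu)}2+\frac1{2T}\Big(\int Q_1\,\De\bar\nu-\int q\,\De\mu\Big).
\]
By Kantorovich duality, the supremum of the last bracket over $q$ is $\frac12\cW_2^2(\mu,\bar\nu)$.
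\end{proof}

\subsection{The corrector estimate}

\begin{prop}\label{prop:corr}
The fields $\nabla F_j$ converge $\mu$-a.e.\ and in $L^2(\mu)$. Their limit $v^T_{\bar\nu}$ satisfies
\[
\norm{v^T_{\bar\nu}}^2_{L^2(\mu)}\leq2\lambda J .
\]
\end{prop}

If $\rho$ is locally bounded away from zero on an open set, as in \cite{CCGT}, the convergence holds in $L^2_{\rm loc}$ there. So $v^T_{\bar\nu}$ agrees with the Sobolev gradient of $2T\log P_Tg$ used in that paper.

\begin{proof}
Let $\Phi(r)=r\log r$. Define $\sfh(x)$ as the integral of $\Phi(g/P_Tg(x))$ against the probability measure $\hp_T(x,\cdot)\frm$, and define $\sfh_j(x)$ in the same way from $g_j$. The chain rule for the entropy gives $2T\int\sfh\,\De\mu=J$. Thus for $\mu$-a.e.\ $x$ we have $0<P_Tg(x)<\infty$ and $P_T(g\log^+g)(x)<\infty$. Fix such a point.

Write $g_j=g\wedge j+(j^{-1}-g)^+$. Apply \eqref{eq:rlsi} to $k=g\wedge j'-g\wedge j$, with $j'>j$, and to $k=(j^{-1}-g)^+$. In both cases $P_Tk(x)\to0$ as $j\to\infty$, uniformly in $j'$, while the square bracket in \eqref{eq:rlsi} stays bounded. Hence $\nabla P_Tg_j(x)$ converges, and so does $\nabla F_j(x)$.

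Next we show that $\sfh_j(x)\leq\sfh(x)$. Put $B=g/P_Tg(x)$. Then $g_j/P_Tg_j(x)=\chi(B)$, where $\chi$ is continuous and nondecreasing, and $\chi(r)/r$ is nonincreasing with limits $\infty$ and $0$. So $\chi$ has a fixed point $r_0>0$, and $\chi(r)$ lies between $r$ and $r_0$ for every $r$. By convexity,
\[
\Phi(B)-\Phi(\chi(B))\geq\Phi'(\chi(B))\,(B-\chi(B))\geq\Phi'(r_0)\,(B-\chi(B)).
\]
The right-hand side has mean zero, which proves the claim. Now \eqref{eq:rlsi} gives $|\nabla F_j|^2\leq4\lambda T\sfh_j\leq4\lambda T\sfh$, and dominated convergence finishes the proof.
\end{proof}

\section{Proof of the rate of convergence}\label{sec:rate}

We begin with the property of Wasserstein geodesics announced in the introduction. The constant $\Theta$ is the one in Theorem \ref{thm:rate}.

\begin{prop}\label{prop:dom}
Assume \eqref{CD} and \eqref{H}. For every $t\in(0,1)$ there is a Borel function $\theta_t\colon M\to[0,1]$ such that
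\[
\int(1-\theta_t)\,\De\mu\leq\Theta t\qquad\text{and}\qquad(\gamma_s)_\#(\theta_t\,\mu)\leq\mu\quad\text{for a.e.\ }s\in(0,t).
\]
\end{prop}

\begin{proof}
\textbf{1st step: compression along the geodesic.} Put
\[
a(x)=\big(\log\sigma(\tau(x))-\log\rho(x)\big)^++\tfrac12\kappa^-|v(x)|^2 .
\]
By \eqref{eq:jac},
\begin{equation}\label{eq:compress}
\rho_s(\gamma_s(x))\leq e^{s\,a(x)}\rho(x)\qquad\text{for }\De s\otimes\mu\text{-a.e.\ }(s,x).
\end{equation}
Since $r\log r\geq-1/e$ and $\frm(M)=1$,
\begin{equation}\label{eq:a}
\int a\,\De\mu\leq\int(\log\sigma)^+\De\nu+\int(\log\rho)^-\De\mu+\tfrac12\kappa^-W^2\leq\cH(\nu)+1+\tfrac12\kappa^-W^2 .
\end{equation}

\smallskip
\noindent\textbf{2nd step: the source density along the geodesic.} Choose smooth functions $u_i$ with $\sum_i\norm{u_i-\sqrt\rho}_{W^{1,2}(\frm)}<\infty$. For $R>0$ let $A_R=\{\rho\leq R,\ a\leq R,\ |v|\leq R\}$. By \eqref{eq:compress}, $(\gamma_s)_\#(\mu|_{A_R})\leq Re^R\,\frm$ for a.e.\ $s$. It follows from Fubini's theorem that, for $\mu$-a.e.\ $x\in A_R$, the functions $s\mapsto u_i(\gamma_s(x))$ converge in $W^{1,2}(0,1)$. The sets $A_R$ exhaust $\mu$. So for $\mu$-a.e.\ $x$ we obtain an absolutely continuous function $h_x$ on $[0,1]$ such that $h_x(0)=\sqrt{\rho(x)}>0$ and
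\begin{equation}\label{eq:ac}
h_x(s)=\sqrt\rho(\gamma_s(x)),\qquad|h_x'(s)|\leq|v(x)|\,|\nabla\sqrt\rho|(\gamma_s(x))\qquad\text{for a.e.\ }s.
\end{equation}
Define
\[
\psi_x(s)=s\,a(x)+\log\frac{\rho(x)}{h_x(s)^2}\in(-\infty,+\infty].
\]
This function is continuous in $s$ and vanishes at $s=0$. By \eqref{eq:compress} and \eqref{eq:ac}, for a.e.\ $(s,x)$ such that $\psi_x(s)<\infty$,
\begin{equation}\label{eq:ratio}
\rho_s(\gamma_s(x))\leq e^{\psi_x(s)}\,\rho(\gamma_s(x)).
\end{equation}

\smallskip
\noindent\textbf{3rd step: the weight.} Put
\[
Z(x)=\min\Big\{1,\ \max_{0\leq s\leq t}\psi_x(s)\Big\},\qquad\theta_t=1-Z .
\]
Either $\theta_t(x)=0$, or $\theta_t(x)\leq e^{-Z(x)}\leq e^{-\psi_x(s)}$ for all $s\leq t$. So \eqref{eq:ratio} gives $\theta_t\leq(\rho/\rho_s)\circ\gamma_s$ $\mu$-a.e., for a.e.\ $s\leq t$. For such $s$ and every Borel function $k\geq0$,
\[
\int k(\gamma_s)\,\theta_t\,\De\mu\leq\int_{\{\rho_s>0\}}k\,\frac{\rho}{\rho_s}\,\rho_s\,\De\frm\leq\int k\,\De\mu .
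\]

It remains to bound the discarded mass. Let $s(x)$ be the first time in $[0,t]$ at which $\psi_x$ reaches $1$, and let $s(x)=t$ if there is none. On $[0,s(x)]$ the function $h_x$ is positive. With $|\nabla\log\rho|=2|\nabla\sqrt\rho|/\sqrt\rho$, we get from \eqref{eq:ac}
\[
Z(x)\leq t\,a(x)+\int_0^{s(x)}|v(x)|\,|\nabla\log\rho|(\gamma_s(x))\,\De s .
\]
For $s<s(x)$ the point $\gamma_s(x)$ lies in $\{0<\rho_s\leq e\rho\}$, by \eqref{eq:ratio}. The Cauchy--Schwarz inequality therefore gives
\[
\int Z\,\De\mu\leq t\int a\,\De\mu+W\int_0^t\Big(\int_{\{0<\rho_s\leq e\rho\}}|\nabla\log\rho|^2\rho_s\,\De\frm\Big)^{1/2}\De s\leq t\int a\,\De\mu+t\,W\sqrt{e\,\cI(\mu)} .
\]
By \eqref{eq:a}, this is at most $\Theta t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Norms and scalar products without subscript are those of $L^2(\mu)$. In the first three steps we assume $T>0$.

\smallskip
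\noindent\textbf{1st step: an averaged velocity.} Fix $t\in(0,1)$, let $\theta_t$ be given by Proposition \ref{prop:dom}, and put $W_t^2=\int\theta_t|v|^2\,\De\mu$. By the definition of $\omega$, and since $\Theta\geq1$,
\begin{equation}\label{eq:omega}
W^2-W_t^2\leq\omega(\Theta t),\qquad t\,W_t^2\leq t\,W^2\leq\omega(\Theta t).
\end{equation}
For a vector field $\zeta\in L^2(\mu)$ and a.e.\ $s\in(0,t)$, Proposition \ref{prop:dom} gives
\[
\Big|\int\zeta(\gamma_s)\cdot\dot\gamma_s\ \theta_t\,\De\mu\Big|\leq W_t\Big(\int|\zeta|^2(\gamma_s)\,\theta_t\,\De\mu\Big)^{1/2}\leq W_t\norm{\zeta}.
\]
Hence there is a vector field $\xi_t\in L^2(\mu)$ with $\norm{\xi_t}\leq W_t$ such that
\begin{equation}\label{eq:xi}
\langle\zeta,\xi_t\rangle=\frac1t\int_0^t\!\!\int\zeta(\gamma_s)\cdot\dot\gamma_s\ \theta_t\,\De\mu\,\De s\qquad\text{for all }\zeta\in L^2(\mu).
\end{equation}
This field depends only on $\mu$, $\nu$ and $t$. Now move the retained mass and leave the rest in place:
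\[
\mu'=(\gamma_t)_\#(\theta_t\mu)+(1-\theta_t)\mu .
\]
Sending each particle on to its destination $\tau(x)$ gives the first relation below, and \eqref{eq:xi} gives the second:
\begin{equation}\label{eq:muprime}
\cW_2^2(\mu',\nu)\leq W^2-(2t-t^2)W_t^2,\qquad\int F_j\,\De(\mu'-\mu)=t\,\langle\nabla F_j,\xi_t\rangle .
\end{equation}

\smallskip
\noindent\textbf{2nd step: the corrector is close to $\xi_t$.} Let $E=\cW_2(\nu,\bar\nu)(2W+\cW_2(\nu,\bar\nu))$. Since $\cW_2(\mu',\nu)\leq W$, the triangle inequality gives
\[
|\cW_2^2(\mu,\bar\nu)-W^2|\leq E,\qquad\cW_2^2(\mu',\bar\nu)\leq\cW_2^2(\mu',\nu)+E\leq W^2+E .
\]
From $\kappa^-T\leq\frac12$ we get $\lambda\leq1+2\kappa^-T\leq2$ and $\lambda^2\leq1+4\kappa^-T$. Proposition \ref{prop:corr} and the upper bound in \eqref{eq:J} yield
\begin{equation}\label{eq:norm}
\norm{v^T_{\bar\nu}}^2\leq(1+4\kappa^-T)(W^2+E)+8T\cH(\bar\nu)\leq W^2+8\delta .
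\end{equation}
Next let $j\to\infty$ in \eqref{eq:muprime}, and use \eqref{eq:subgrad} and the lower bound in \eqref{eq:J}:
\begin{align*}
t\,\langle v^T_{\bar\nu},\xi_t\rangle
&\geq\tfrac12\big(W^2-\cW_2^2(\mu',\nu)\big)-E-\kappa^-T(W^2+E)-T\cH(\mu)-2T\cH(\bar\nu)\\
&\geq\big(t-\tfrac12t^2\big)W_t^2-2\delta .
\end{align*}
We expand the square, and use this inequality together with \eqref{eq:norm}, $\norm{\xi_t}\leq W_t$ and \eqref{eq:omega}:
\begin{equation}\label{eq:close}
\norm{v^T_{\bar\nu}-\xi_t}^2\leq W^2+8\delta-(2-t)W_t^2+\frac{4\delta}t+W_t^2\leq2\,\omega(\Theta t)+\frac{12\,\delta}t .
\end{equation}

\smallskip
\noindent\textbf{3rd step: the Brenier field is close to $\xi_t$.} Let $r\in(0,1)$. Apply \eqref{eq:close} with $\bar\nu=\nu$ and a small horizon $T'$, once with $t$ and once with $r$. The corresponding $\delta$ tends to $0$ with $T'$, so the triangle inequality gives
\[
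\norm{\xi_t-\xi_r}\leq\sqrt{2\omega(\Theta t)}+\sqrt{2\omega(\Theta r)} .
\]
If $\zeta$ is continuous and compactly supported, then $\langle\zeta,\xi_r\rangle\to\langle\zeta,v\rangle$ as $r\downarrow0$. This follows from \eqref{eq:xi} by dominated convergence, because $\theta_r\to1$ in $L^1(\mu)$. The fields $\xi_r$ are bounded in $L^2(\mu)$, so they converge weakly to $v$, and
\[
\norm{\xi_t-v}^2\leq2\,\omega(\Theta t).
\]
Together with \eqref{eq:close}, this proves \eqref{eq:main} for $T>0$.

\smallskip
\noindent\textbf{4th step: the case $T=0$.} Suppose first that $\cH(\bar\nu)<\infty$. Applied with $\bar\nu$ in place of $\nu$, the case already proved shows that $v^T_{\bar\nu}\to v^0_{\bar\nu}$ in $L^2(\mu)$ as $T\downarrow0$. So we can pass to the limit in \eqref{eq:main}.

A general $\bar\nu\in\cP_2(M)$ is the $\cW_2$-limit of measures $\bar\nu_i$ with finite entropy. Their Brenier maps converge in $\mu$-measure to that of $\bar\nu$ \cite[Corollary 5.23]{Vil}. The limiting minimizing geodesic is unique for $\mu$-a.e.\ starting point, so $v^0_{\bar\nu_i}\to v^0_{\bar\nu}$ in $\mu$-measure. Fatou's lemma gives \eqref{eq:main}.

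Finally, if $|v|\leq D$ then $\omega(s)\leq D^2s$. To obtain \eqref{eq:bounded}, let $t$ tend to $(3\delta/(D^2\Theta))^{1/2}$ if $3\delta<D^2\Theta$, and to $1$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
In each case $W$ is bounded in terms of the stated quantities, so $\Theta\leq C$ and $\delta\leq C\epsilon$. The first case is \eqref{eq:bounded}. In the second, H\"older's inequality gives $\omega(s)\leq\norm{v}_{L^p(\mu)}^2s^{1-2/p}$, and we take $t=\epsilon^{p/(2p-2)}$.

In the third case we use Talagrand's inequality $\cW_2^2(\cdot,\frm)\leq\frac2\kappa\cH(\cdot)$ \cite[Chapter 22]{Vil}. Let $0\leq Z\leq1$ with $\int Z\,\De\mu=s\in(0,1]$, and put $\mu_Z=Z\mu/s$ and $\nu_Z=\tau_\#\mu_Z$. These measures have densities at most $\rho/s$ and $\sigma/s$, and $\tau$ is optimal between them. By Jensen's inequality, the entropy of a probability density is at most twice the logarithm of its $L^2(\frm)$ norm. Therefore
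\[
\int Z|v|^2\,\De\mu=s\,\cW_2^2(\mu_Z,\nu_Z)\leq\frac{4s}\kappa\big(\cH(\mu_Z)+\cH(\nu_Z)\big)\leq\frac{8s}\kappa\log\frac{\norm{\rho}_{L^2(\frm)}\norm{\sigma}_{L^2(\frm)}}{s^2}.
\]
So $\omega(\Theta t)\leq Ct\log(e/t)$, and we take $t=(\epsilon/\log\frac1\epsilon)^{1/2}$.
\end{proof}

\begin{remark}[Infinite reference measures]\label{rem:infinite}
The paper \cite{CCGT} also allows $\frm(M)=\infty$ under a $\mathsf{CD}(\kappa,N)$ condition with $N<\infty$. In that case $\int e^{-V}\De\frm\leq1$ for $V=C(1+\sfd^2(\cdot,x_0))$ and $C$ large. In the proof of Lemma \ref{lem:cost}, replace $1/h$ by $e^{-V}/h$. This adds $\int P_{T/2}V\,\De\zeta$ to $\cH(\bar\nu)$, a quantity bounded in terms of second moments when $T\leq1$. The integrals in the middle of \eqref{eq:a} remain finite. So Theorem \ref{thm:rate} still holds for $T\leq1$, if the entropies in $\Theta$ and $\delta$ are replaced by constants that also depend on the space and on the second moments.
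\end{remark}

\subsection{Application to EOT with quadratic cost}\label{sec:EOT}
Let $\frm$ be the standard Gaussian measure on $\R^d$ and put $\eps=2\sinh T$. By Mehler's formula, $\hp_T(x,y)$ equals $e^{x\cdot y/\eps}$ times a function of $x$ and a function of $y$, and $\nabla_x\log\hp_T(x,y)=(y-e^{-T}x)/\eps$. So the Schr\"odinger plan is the \emph{$\eps$-entropic plan}, the coupling that minimizes
\[
\int\tfrac12|x-y|^2\,\De\pi+\eps\,\cH(\pi|\mu\otimes\nu).
\]
It is the only coupling with a density of the form $a(x)b(y)e^{x\cdot y/\eps}$ with respect to $\mu\otimes\nu$ \cite{Nutz}. Let $\tau_\eps(x)$ be the conditional mean of $y$ given $x$ under this plan. Then
\begin{equation}\label{eq:bary}
v^T_\nu(x)=\frac{2T}{\eps}\big(\tau_\eps(x)-e^{-T}x\big).
\end{equation}
With $c_T=(e^{2T}-1)/(2T)=1+O(T)$, it follows that
\[
\norm{e^T\tau_\eps-\tau}_{L^2(\mu)}\leq c_T\norm{v^T_\nu-v^0_\nu}_{L^2(\mu)}+(c_T-1)W .
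\]
Thus $e^T\tau_\eps$ converges to the Brenier map at the rates of Corollary \ref{cor:rates}, uniformly in $d$. The factor $e^T$ is needed for this uniformity: if $\mu=\nu=\frm$, then $\norm{\tau_\eps-\tau}_{L^2(\mu)}=(1-e^{-T})\sqrt d$.

\subsection{Application to Sinkhorn's algorithm}
We return to the general setting. Sinkhorn's algorithm starts from $g^{(0)}=1$. At step $i$ it forms the plan $\pi^{(i)}=\big((\rho/P_Tg^{(i)})\otimes g^{(i)}\big)\rmR_{0,T}$, whose marginals are $\mu$ and some $\nu^{(i)}$, and it sets $g^{(i+1)}=g^{(i)}\,\De\nu/\De\nu^{(i)}$. The number of steps needed to approximate the Brenier map turns out not to depend on the dimension.

\begin{corollary}
Assume \eqref{CD} and \eqref{H}. Suppose that $|v^0_\nu|\leq D$, that $\sigma\leq A$, and that $\nu$ satisfies Talagrand's inequality $\cW_2^2(\cdot,\nu)\leq A\,\cH(\cdot|\nu)$. Run $i\geq1$ steps of the algorithm with $T=i^{-1/3}$, where $\kappa^-T\leq\frac12$. Then
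\[
\norm{2T\nabla\log P_Tg^{(i)}-v^0_\nu}_{L^2(\mu)}\leq C\,i^{-1/12},
\]
where $C$ depends only on $\kappa$, $D$, $A$, $\cH(\mu)$ and $\cI(\mu)$.
\end{corollary}

\begin{proof}
Let $\pi$ be the Schr\"odinger plan of $(\mu,\nu)$. L\'eger's bound \cite{Leg} (see also \cite[Section 6]{Nutz}) states that $\cH(\nu^{(i)}|\nu)\leq\cH(\pi|\pi^{(0)})/i$. By \eqref{eq:J}, $\cH(\pi|\pi^{(0)})=\cC_T(\mu,\nu)-\cH(\mu)\leq C/T$. Hence $\cW_2(\nu^{(i)},\nu)\leq Ci^{-1/3}$ and $\cH(\nu^{(i)})\leq\cH(\nu^{(i)}|\nu)+\log A\leq C$. Since $\pi^{(i)}$ has a density of product form, it is the Schr\"odinger plan of $(\mu,\nu^{(i)})$. Now apply \eqref{eq:bounded} with $\bar\nu=\nu^{(i)}$.
\end{proof}

\section{Proof of the optimality of the exponent}\label{sec:sharp}

We first build a configuration adapted to a single value of $\eps$, and then assemble a sequence of such configurations. Plans and Wasserstein distances between finite measures of equal mass are defined by homogeneity.

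\subsection{A long cycle}
Fix integers $n\geq2$ and $k\geq1$, and put $d=n+1$ and $p=k+3$. Points of $\R^d$ are written $x=(x',x_d)$. Let $K$ be a large odd integer, and set
\[
N=K^n,\qquad\eps=K^{-2n-p},\qquad\eta=\eps N=K^{-n-p},\qquad Q=(\log K)^2,\qquad r=\frac1{Q^2K}.
\]
Constants may depend on $n$ and $k$, and asymptotic notation refers to $K\to\infty$.

\smallskip
\noindent\emph{The path.} We enumerate the grid $\{0,\frac1K,\dots,\frac{K-1}K\}^n$ as a nearest-neighbour path $z_1,\dots,z_N$, by induction on $n$. The $K$ layers on which the last coordinate is constant are visited in increasing order. Each is traversed by the $(n-1)$-dimensional path, alternately forwards and backwards. As $K$ is odd, $z_1=0$ and $z_N$ is the opposite corner. For $1\leq i<N$ put $c_i=\frac12(z_i+z_{i+1})$, and put $\alpha_i=K^{l-1}/Q$ if the step from $z_i$ to $z_{i+1}$ is in the $l$-th coordinate direction.

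Call a set of $K^l$ grid points with the same last $n-l$ coordinates a block of level $l$. The path visits such a block in one stretch, and makes fewer than $K^{l-l'+1}$ steps in it in each direction $l'\leq l$. So the sum of the $\alpha_i$ over the block is at most $lK^l/Q$. In particular,
\begin{equation}\label{eq:alphasum}
\sum_{i=1}^{N-1}\alpha_i\leq\frac{nN}Q .
\end{equation}
Suppose that the last coordinate in which two grid points differ is the $l$-th, and that they differ there by $q/K$. The path between them stays in $q+1$ blocks of level $l-1$ and makes $q$ steps in direction $l$. Hence
\begin{equation}\label{eq:pathsum}
\text{the sum of $1+\alpha_i$ over the steps between these two points is at most }CqK^{l-1}.
\end{equation}

\smallskip
\noindent\emph{The target points.} Let $A$ be the diagonal $n\times n$ matrix with entries $A_l=\eps QK^{l+1}$. Note that $A_n=o(1)$. Define affine functions on $\R^d$ by
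\[
\ell_0(x)=x_d,\qquad\ell_i(x)=Az_i\cdot x'-\tfrac12Az_i\cdot z_i\quad(1\leq i\leq N).
\]
Put $y_i=\nabla\ell_i$ and $\Lambda_i=\ell_{i+1}-\ell_i$. Here and below, indices are taken modulo $N+1$.

\smallskip
\noindent\emph{The source.} For $1\leq i<N$ let $B_i$ be the ball of radius $r$ centred at $(c_i,-1)$. Let $B_0$ and $B_N$ be the unit balls centred at $(-2,\dots,-2,0)$ and $(3,\dots,3,0)$. These balls are disjoint. Fix a smooth radial function on $\R^d$ that is positive on the open unit ball and zero elsewhere. Let $\mu_K$ be the measure whose density on each $B_i$ is a translated and rescaled copy of the square of this function, with
\[
\mu_K(B_i)=\eta\quad(1\leq i<N),\qquad\mu_K(B_0)=\mu_K(B_N)=1/K .
\]
We have $\eta\,r^{-d-k}=K^{-2+o(1)}$ and $N\eta\,r^{-2}=K^{2-p+o(1)}$. Therefore
\begin{equation}\label{eq:small}
\text{the mass, the $C^k$ norm and the Fisher information of the Lebesgue density of $\mu_K$ are }O(1/K).
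\end{equation}
For $1\leq i<N$ we have $\Lambda_i(x)=A(z_{i+1}-z_i)\cdot(x'-c_i)$, so that
\begin{equation}\label{eq:Lambda}
|\Lambda_i|\leq\eps\alpha_i\ \text{ on }B_i,\qquad|\nabla\Lambda_i|\geq\eps QK .
\end{equation}

The ball $B_i$ will divide its mass between $y_i$ and $y_{i+1}$. The matrix $A$ is anisotropic so that no other point can compete, even after the potential has changed by $\eps$ at every step of the path. To make this precise, call a family $(w_i)_{0\leq i\leq N}$ of affine functions of $x'$ \emph{admissible} if
\[
w_0=0,\qquad|w_1(z_1)|\leq\tfrac14,\qquad|\nabla w_i|\leq2\eps K,\qquad|w_{i+1}(z_{i+1})-w_i(z_i)|\leq\eps(1+\alpha_i),
\]
where the third condition is imposed for all $i$ and the last for $1\leq i<N$.

\begin{lemma}\label{lem:margin}
Let $K$ be large and let $(w_i)$ be admissible. If $j\notin\{i,i+1\}$, then
\[
\ell_j+w_j\leq\max\{\ell_i+w_i,\ \ell_{i+1}+w_{i+1}\}-\eps Q/5\qquad\text{on }B_i .
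\]
\end{lemma}

\begin{proof}
Let $x\in B_i$. If $j=0$, then $1\leq i<N$, so $\ell_0(x)\leq-1+r$ while $\ell_i(x)+w_i(x')\geq-\frac14-o(1)$.

Now let $j\geq1$. If $1\leq i<N$, let $z_\iota$ be whichever of $z_i,z_{i+1}$ is closer to $z_j$. Put $\iota=1$ if $i=0$, and $\iota=N$ if $i=N$. Let $l$ and $q$ be as in \eqref{eq:pathsum} for the points $z_\iota$ and $z_j$. The number of steps between these points is at least $K|z_j-z_\iota|$. So admissibility and \eqref{eq:pathsum} give
\[
|w_j(x')-w_\iota(x')|\leq C\eps qK^{l-1}+4\eps K|x'-z_\iota| .
\]
On the other hand,
\[
\ell_\iota(x)-\ell_j(x)=\frac12\sum_{l'=1}^nA_{l'}\big[(x_{l'}-z_{j,l'})^2-(x_{l'}-z_{\iota,l'})^2\big].
\]
If $1\leq i<N$, each square bracket is at least $\frac12(z_{j,l'}-z_{\iota,l'})^2$, by the choice of $\iota$ and because $r=o(1/K)$. Hence $\ell_\iota(x)-\ell_j(x)\geq\frac14\eps QqK^{l-1}$, while $|x'-z_\iota|\leq1/K$. If $i\in\{0,N\}$, each bracket is at least $2|z_{j,l'}-z_{\iota,l'}|$. Hence $\ell_\iota(x)-\ell_j(x)\geq\eps QqK^l$, while $|x'-z_\iota|\leq C$. In both cases the claim follows, since $Q\to\infty$.
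\end{proof}

We use two admissible families, one for each part of Theorem \ref{thm:sharp}. Each determines a map $S_K$, a target $\nu_K$ and numbers $b_i$, which represent the mass sent from $B_i$ to $y_{i+1}$. In both cases we put
\[
\tilde\nu_K=\sum_{i=0}^N\big(b_{i-1}+\mu_K(B_i)-b_i\big)\,\delta_{y_i},
\]
and we let $\mathsf u_i$ be the uniform probability measure on the ball of radius $\eps^{10}$ centred at $y_i$.

\smallskip
\noindent\emph{Type} (i). Let $w_i=\eps i$ for $0\leq i\leq N$. Consider the plan with first marginal $\mu_K$ whose conditional law given $x$ is proportional to
\[
e^{x\cdot y/\eps}\sum_{i=0}^Ne^{(\ell_i(0)+w_i)/\eps}\,\mathsf u_i(\De y).
\]
Let $\nu_K$ be its second marginal and $S_K(x)$ its conditional mean. This plan is the $\eps$-entropic plan of $(\mu_K,\nu_K)$. Up to a factor $1+O(\eps^9)$, the conditional weight of the $j$-th term is proportional to $e^{(\ell_j(x)+w_j)/\eps}$. For $x\in B_i$, Lemma \ref{lem:margin} shows that the terms $j\notin\{i,i+1\}$ have total weight $O(Ne^{-Q/5})=O(\eps^9)$. So if we put
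\[
b_i=\int_{B_i}\Big(1+e^{-(\Lambda_i+w_{i+1}-w_i)/\eps}\Big)^{-1}\De\mu_K ,
\]
then $\cW_2(\nu_K,\tilde\nu_K)=O(\eps^4)$.

\smallskip
\noindent\emph{Type} (ii). Let $w_0=0$. For $1\leq i\leq N$ choose an affine function $w_i$ such that $w_i(z_i)=\eps i$, $w_i(c_{i-1})=\eps(i-\frac12)$ if $i>1$, and $w_i(c_i)=\eps(i+\frac12)$ if $i<N$. Consecutive steps of the path are equal or orthogonal, so this can be done with $|\nabla w_i|\leq2\eps K$. Put
\[
S_K=\nabla\max_i(\ell_i+w_i),\qquad\bar\nu_K=(S_K)_\#\mu_K,\qquad b_i=\mu_K\big(B_i\cap\{\Lambda_i+w_{i+1}-w_i>0\}\big).
\]
Then $S_K$ is the Brenier map from $\mu_K$ to $\bar\nu_K$. By Lemma \ref{lem:margin}, $\bar\nu_K$ is obtained from $\tilde\nu_K$ by moving each atom by at most $2\eps K$. Define $\nu_K$ by replacing each $\delta_{y_i}$ in $\tilde\nu_K$ by $\mathsf u_i$. Again $\cW_2(\nu_K,\tilde\nu_K)=O(\eps^4)$.

\begin{prop}\label{prop:cycle}
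For both types and for large $K$, the Brenier map $\tilde\tau_K$ from $\mu_K$ to $\tilde\nu_K$ satisfies
\[
\int|\tilde\tau_K-S_K|^2\,\De\mu_K\geq c\,\eta/K=c\,K^{-n-p-1}.
\]
\end{prop}

\begin{proof}
Put $G_i(t)=\mu_K(B_i\cap\{\Lambda_i+t>0\})$. This function is continuous, and it is strictly increasing where its value lies in $(0,\mu_K(B_i))$.

\smallskip
\noindent\textbf{1st step: the masses $b_i$.} Let $1\leq i<N$. For type (ii), the affine function $\Lambda_i+w_{i+1}-w_i$ vanishes at the centre of $B_i$, and it is not constant by \eqref{eq:Lambda}. So $b_i=\eta/2$. For type (i), $\Lambda_i$ is odd about the centre. So $b_i/\eta$ is an average of numbers of the form $\frac12[(1+e^{-1-s})^{-1}+(1+e^{-1+s})^{-1}]$, which all lie in $[\frac12,\frac78]$. In both cases
\begin{equation}\label{eq:b}
\tfrac12\eta\leq b_i\leq\tfrac78\eta\qquad(1\leq i<N).
\end{equation}

Now let $i\in\{0,N\}$. Then $1\leq|\nabla\Lambda_i|\leq2$, and $\Lambda_i=o(1)$ at the centre of $B_i$. Hence $G_i'\leq C/K$ on $\R$ and $G_i'\geq c/K$ on $[-\frac12,\frac12]$. Put $s_0=\eps$ and $s_N=-\eta$. On $B_i$ we have $w_{i+1}-w_i=s_i+O(\eps K)$. Therefore, for both types,
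\begin{equation}\label{eq:bend}
b_i=G_i(s_i)+O(\eps)\qquad(i=0,N).
\end{equation}

\smallskip
\noindent\textbf{2nd step: the Brenier map.} For $\phi\in[0,\eta/10]$ define $t_i(\phi)$ by $G_i(t_i(\phi))=b_i+\phi$. By \eqref{eq:b} and \eqref{eq:bend}, these numbers exist and are continuous in $\phi$. By \eqref{eq:Lambda} and \eqref{eq:alphasum},
\[
|t_i(\phi)|\leq\eps\alpha_i\quad(1\leq i<N),\qquad\sum_{i=1}^{N-1}|t_i(\phi)|\leq\frac{n\eta}Q=o(\eta).
\]
Since $n\geq2$, we have $\eps K=o(\eta)$. So \eqref{eq:bend} and the bounds on $G_i'$ give
\[
cK\phi-o(\eta)\leq t_i(\phi)-s_i\leq CK\phi+o(\eta)\qquad(i=0,N).
\]
Thus $\sum_{i=0}^Nt_i(\phi)$ equals $-\eta+o(\eta)$ at $\phi=0$, and it is positive at $\phi=\eta/10$. Fix a value of $\phi$ at which this sum vanishes, and write $t_i=t_i(\phi)$.

There are then constants $\hat w_i$ with $\hat w_0=0$ and $\hat w_{i+1}-\hat w_i=t_i$ for all $i$ modulo $N+1$, and they form an admissible family. By Lemma \ref{lem:margin}, the gradient of the convex function $\max_i(\ell_i+\hat w_i)$ sends $B_i\cap\{\Lambda_i+t_i>0\}$ to $y_{i+1}$, and almost all the rest of $B_i$ to $y_i$. The point $y_i$ receives the mass $(b_{i-1}+\phi)+(\mu_K(B_i)-b_i-\phi)=\tilde\nu_K(\{y_i\})$. So this gradient is $\tilde\tau_K$.

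\smallskip
\noindent\textbf{3rd step: a jump has moved.} We have $(t_0-s_0)+(t_N-s_N)=\eta+o(\eta)$. So $t_i-s_i\geq\eta/3$ for some $i\in\{0,N\}$. The slab $B_i\cap\{0<\Lambda_i+t_i<\eta/4\}$ has mass $G_i(t_i)-G_i(t_i-\eta/4)\geq c\eta/K$, and $\tilde\tau_K=y_{i+1}$ on it. On the same slab,
\[
\Lambda_i+w_{i+1}-w_i\leq-\eta/12+O(\eps K)\leq-\eps N/13 ,
\]
so that $S_K=y_i+o(1)$ for both types. Since $|y_{i+1}-y_i|\geq1$, the proof is complete.
\end{proof}

\subsection{Assembling the cycles}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $n\geq2$ so large that
\begin{equation}\label{eq:n}
\frac{n+p+1}{4n+2p-2}<\beta .
\end{equation}

\noindent\textbf{1st step: the marginals.} All the measures built above are supported in the ball of radius $R=5\sqrt n$ centred at the origin. Let $m_0$ be large. For $m\geq m_0$ put $K_m=3^{m^2}$ and $L_m=4^{-m}/(100R)$, so that $L_m=K_m^{-o(1)}$. Take the configuration with $K=K_m$, of type (i) if $m$ is even and of type (ii) if $m$ is odd, and write $\eps_m$ for its parameter $\eps$. Transport its measures and maps by the similarity $x\mapsto4^{-m}e_1+L_mx$. We denote the results by $\mu^m,\nu^m,\tilde\nu^m,\bar\nu^m,S^m,\tilde\tau^m$.

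Let $\mu^{m_0-1}=\nu^{m_0-1}$ be one more bump, supported in the ball of radius $4^{1-m_0}/100$ centred at $4^{1-m_0}e_1$. We choose its mass so that
\[
\mu=\sum_{m\geq m_0-1}\mu^m\qquad\text{and}\qquad\nu=\sum_{m\geq m_0-1}\nu^m
\]
are probability measures. By \eqref{eq:small}, the $C^k$ norm and the Fisher information of the density of $\mu^m$ are at most $K_m^{-1+o(1)}$. So $\mu$ has a $C^k$ density and finite Fisher information. The measure $\nu^m$ has mass $O(1/K_m)$ and density at most $C(L_m\eps_m^{10})^{-d}$, so $\nu$ has finite entropy. The supports are compact, and therefore \eqref{H} holds for the Gaussian reference measure.

\smallskip
\noindent\textbf{2nd step: the pieces decouple.} Let $x_1,y_1$ lie in pieces of index at most $m$, and let $x_2,y_2$ lie in pieces of larger index. Then
\[
(x_1-x_2)\cdot(y_1-y_2)\geq16^{-m}/3 .
\]
Fix $m\geq m_0$. We apply Lemma \ref{lem:decouple} twice, first to separate the pieces of index less than $m$ from the others, and then to separate the $m$-th piece from the later ones. This has two consequences.

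First, let $\tilde\nu_m$ be obtained from $\nu$ by replacing $\nu^m$ with $\tilde\nu^m$. The Brenier map from $\mu$ to $\tilde\nu_m$ equals $\tilde\tau^m$ $\mu^m$-almost everywhere. Since $\cW_2(\nu,\tilde\nu_m)=O(\eps_m^4)$, estimate \eqref{eq:bounded} with $T=0$ gives $\norm{\tau-\tilde\tau^m}_{L^2(\mu^m)}=O(\eps_m)$, where $\tau$ is the Brenier map from $\mu$ to $\nu$. By Proposition \ref{prop:cycle},
\begin{equation}\label{eq:signal}
\norm{S^m-\tau}_{L^2(\mu^m)}\geq cL_mK_m^{-(n+p+1)/2}-O(\eps_m)\geq K_m^{-(n+p+1)/2-o(1)} .
\end{equation}

Second, let $m$ be even and define $T_m$ by $2\sinh T_m=L_m^2\eps_m$. Consider the Schr\"odinger plan of $(\mu,\nu)$ with horizon $T_m$, restricted to the points $(x,y)$ with $x$ in the $m$-th piece. In total variation, it is within $O(e^{-1/\eps_m})$ of the $L_m^2\eps_m$-entropic plan of $(\mu^m,\nu^m)$. The conditional mean of the latter is $S^m$. All supports are bounded, so \eqref{eq:bary} gives
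\begin{equation}\label{eq:Sm}
\norm{\mathrm{Id}+v^{T_m}_\nu-S^m}_{L^2(\mu^m)}=O(\eps_m).
\end{equation}

\smallskip
\noindent\textbf{3rd step: conclusion.} For even $m$, it follows from \eqref{eq:signal}, \eqref{eq:Sm} and \eqref{eq:phi} that
\[
\norm{T_m\nabla\varphi^{T_m}-\nabla\varphi^0}_{L^2(\mu)}\geq K_m^{-(n+p+1)/2-o(1)},\qquad\text{while}\qquad T_m\leq K_m^{-2n-p}.
\]
By \eqref{eq:n}, this proves (i).

For odd $m$, let $\bar\nu_m$ be obtained from $\nu$ by replacing $\nu^m$ with $\bar\nu^m$. By Lemma \ref{lem:decouple}, its Brenier map equals $S^m$ $\mu^m$-almost everywhere. So \eqref{eq:signal} is a lower bound for $\norm{v^0_{\bar\nu_m}-v^0_\nu}_{L^2(\mu)}$. On the other hand, $\cW_2(\nu,\bar\nu_m)\leq C\eps_mK_m=CK_m^{1-2n-p}$. By \eqref{eq:n}, this proves (ii).
\end{proof}

\appendix

\section{A decoupling lemma}\label{app}

\begin{lemma}\label{lem:decouple}
Let $\mu=\mu_1+\mu_2$ and $\nu=\nu_1+\nu_2$ be compactly supported measures on $\R^d$ of mass at most one, where $\mu_i$ and $\nu_i$ have the same positive mass. Suppose that
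\[
(x_1-x_2)\cdot(y_1-y_2)\geq c>0\qquad\text{for all }x_i\in\operatorname{supp}\mu_i,\ y_i\in\operatorname{supp}\nu_i .
\]
Then every optimal plan of $(\mu,\nu)$ is a sum of optimal plans of $(\mu_1,\nu_1)$ and $(\mu_2,\nu_2)$. Moreover, the $\eps$-entropic plans $\pi,\pi_1,\pi_2$ of these three pairs satisfy $\norm{\pi-\pi_1-\pi_2}_{\rm TV}\leq2e^{-c/(4\eps)}$.
\end{lemma}

\begin{proof}
The hypothesis implies that $\mu_1,\mu_2$ have disjoint supports, and so do $\nu_1,\nu_2$. A plan that sends mass from $\mu_1$ to $\nu_2$ must also send mass from $\mu_2$ to $\nu_1$. For an optimal plan, this contradicts the monotonicity of its support. This proves the first claim.

For the second claim we may assume that the total mass is one. Put $\rmR=e^{x\cdot y/\eps}\mu\otimes\nu$ and write $\pi_i=(a_i\otimes b_i)\rmR$. Here $a_i$ and $b_i$ have bounded logarithms on the supports of $\mu_i$ and $\nu_i$, and vanish elsewhere. Let $m_{ij}=\int a_i\otimes b_j\,\De\rmR$. The hypothesis gives $m_{12}m_{21}\leq e^{-c/\eps}m_{11}m_{22}\leq e^{-c/\eps}$. We multiply $a_1$ and divide $b_1$ by a suitable constant, so that $m_{12}=m_{21}\leq e^{-c/(2\eps)}$.

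Put $a=a_1+a_2$, $b=b_1+b_2$ and $\hat\pi=\pi_1+\pi_2$. The plans $\pi$ and $\hat\pi$ have the same marginals. So the variational formula for the entropy gives
\[
\cH(\pi|\rmR)\geq\int\log(a\otimes b)\,\De\pi-\log\int a\otimes b\,\De\rmR\geq\cH(\hat\pi|\rmR)-2e^{-c/(2\eps)} .
\]
Since $\De\pi/\De\rmR$ is of product form, $\cH(\hat\pi|\pi)=\cH(\hat\pi|\rmR)-\cH(\pi|\rmR)$. Pinsker's inequality concludes the proof.
\end{proof}

\end{document}
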